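\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\lot}{\otimes^{\mathbf{L}}}
\newcommand{\nn}{{\langle n\rangle}}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Supp}{Supp}
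\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\coker}{coker}
\newcommand{\tTor}{\widehat{\Tor}}

\begin{document}

\title[Cohomological rigidity over complete intersections]{Cohomological rigidity over complete intersections, without Tor-rigidity and beyond the depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asgharzadeh, Celikbas and Sadeghi showed that the vanishing of one local cohomology module of $M\otimes_RN$ propagates to all lower degrees if $N$ is Tor-rigid, the degree is at most the grade of each module, and certain local conditions hold. Over a complete intersection of codimension $c$ we remove Tor-rigidity: it suffices that $c+1$ consecutive modules vanish, and this number is optimal. For local cohomology at the maximal ideal we also remove the restriction on the degree, and we give a necessary and sufficient condition for such vanishing. One vanishing module is enough over cones over smooth hypersurfaces of odd dimension. As an application, we characterize the vector bundles on a projective complete intersection that are given by short monads.
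\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Luk and Yau \cite{LY}, a vector bundle $\cE$ on $\mathbb{P}^r_{\mathbb{C}}$ splits as soon as
\[
\hh^1_*(\cE\otimes\cE^*)=\bigoplus_{l\in\mathbb{Z}}\hh^1(\cE\otimes\cE^*(l))
\]
is zero. Huneke and Wiegand \cite{HW2} placed this result in commutative algebra, and used the rigidity of Tor to pass from the vanishing of one local cohomology module of a tensor product to the vanishing of the lower ones.

Asgharzadeh, Celikbas and Sadeghi \cite[3.8]{ACS} extended this work to supports in a specialization-closed set $\mz\subseteq\Spec R$, where $R$ is local. They assume that $N$ is Tor-rigid, that $M$ is totally reflexive and the Tate homology of $(M,N)$ vanishes outside $\mz$, that $M$ and $N$ have $\mz$-grade at least $n$, and that $R$ is Cohen--Macaulay or has $\mz$-grade at least $n$. They conclude from $\hh^n_\mz(M\otimes_RN)=0$ that $\hh^j_\mz(M\otimes_RN)=0$ for $j\leq n$ and that $M$ and $N$ are Tor-independent.

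Tor-rigidity is automatic over regular rings \cite{Au,Li}, but it already fails over hypersurfaces. Our first theorem dispenses with it over all complete intersections, and weakens the conditions outside $\mz$ as well.

\begin{thm}\label{A}
Let $R$ be a local complete intersection of codimension $c$, let $\mz\subseteq\Spec R$ be specialization-closed, and let $M$ and $N$ be finitely generated $R$-modules. Let $n\geq0$ and $m\geq n+c$ be integers. Assume:
\begin{enumerate}[\rm(i)]
\item $\Supp M=\Spec R$, and $M$ satisfies Serre's condition $(S_n)$.
\item $\grade(\mz,N)\geq n$, and $\Supp\Tor^R_j(M,N)\subseteq\mz$ for all $j\geq1$.
\item $\hh^j_\mz(M\otimes_RN)=0$ for $n\leq j\leq m$.
\end{enumerate}
Then $\hh^j_\mz(M\otimes_RN)=0$ for all $j\leq m$, and $\Tor_j^R(M,N)=0$ for all $j\geq1$. Moreover, $\depth M_\fp+\depth N_\fp>\dim R_\fp+m$ for all $\fp\in\mz$.
\end{thm}

If $R$ is a Gorenstein domain and $M\otimes_RN\neq0$, the hypotheses of \cite[3.8]{ACS} imply (i) and (ii). So for regular rings Theorem \ref{A} contains that result. It is best possible in several respects: for all $c\geq1$ and $n\geq 0$ it fails with $c$ vanishing modules, $(S_n)$ cannot be replaced by $(S_{n-1})$, and the condition on the support of $M$ cannot be dropped. The examples are in Section 6. One of them shows that the regular case, as stated in \cite[1.1]{ACS}, needs a stronger hypothesis; this does not affect \cite[3.8]{ACS}.

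The closest earlier result without Tor-rigidity is \cite[7.2]{ACS}. It needs only $\cx_R(M,N)+1$ vanishing modules, but it \emph{assumes} that $\depth M_\fp+\depth N_\fp\geq\dim R_\fp+m$ on $\mz$. Related criteria for Tor-independence, with Serre conditions on both factors and on their product, are in \cite[7.7]{Da1} and \cite[3.14]{CIPW}.

All of these statements concern degrees that do not exceed the depths of the factors. Our main theorem covers every degree. For $d=\dim R$ and $0\leq n\leq\dim N$, put
\[
N^\nn=(\Omega^{d-n}N)^*,\qquad t_n(N)=\min\{n,\depth N^\nn\},\qquad h_n(N)=\min\{j\geq n\mid\hh^j_\fm(N)\neq0\},
\]
and define $M^\nn$ in the same way.

\begin{thm}\label{B}
Let $(R,\fm)$ be a local complete intersection of dimension $d$ and codimension $c$, and let $M$ and $N$ be finitely generated $R$-modules. Let $0\leq n\leq\dim N$ and $m\geq n+c$. Assume that $\Supp M=\Spec R$ and that $M$ satisfies $(S_n)$ on the punctured spectrum. Then $\hh^j_\fm(M\lot_RN)=0$ for $n\leq j\leq m$ if and only if both of the following hold:
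\begin{enumerate}[\rm(a)]
\item $\hh^j_\fm(M)=0$ for $t_n(N)\leq j\leq m+d-h_n(N)$.
\item $\Tor^R_j(M^\nn,N^\nn)=0$ for all $j\gg0$.
\end{enumerate}
If $\Tor_j^R(M,N)$ has finite length for all $j\geq1$, then $M\lot_RN$ may be replaced by $M\otimes_RN$.
\end{thm}

Condition (b) says that the support varieties of $M^\nn$ and $N^\nn$ meet trivially \cite{AB}. It is the contribution of the singularity, and it depends on $n$. In several important cases one vanishing module can be spared; see \ref{eta} for Dao's invariant $\eta_c$.

\begin{thm}\label{C}
Assume that $c\geq1$ and that $\widehat R$ is the quotient of an unramified regular local ring by a regular sequence of length $c$. Then Theorems \ref{A} and \ref{B} also hold for $m=n+c-1$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item The complexity of $M$ is less than $c$; for instance, $\pd_RM<\infty$.
\item $R$ is an isolated singularity and $\eta_c^R$ vanishes on all pairs of modules.
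\end{enumerate}
\end{thm}

Case (ii) includes the cones over smooth projective hypersurfaces of odd dimension. There a single local cohomology module suffices.

In Section 3 we relate local cohomology to Tate homology over Gorenstein rings, in degrees not reached by \cite[7.1]{ACS} or its revision \cite[3.1]{ACS2}. This gives the sufficiency in Theorem \ref{B}. The necessity occupies Sections 4 and 5. We filter a derived tensor product by the cohomology of its factors. To the quotients of this filtration we apply Serre's reduction to the diagonal \cite{Se}, Lichtenbaum's argument with partial Euler characteristics \cite{Li} in the form used by Dao \cite{Da1}, and Murthy's change of rings \cite{Mu}. The numerical conditions are then read off from the normal form of filtered complexes of vector spaces \cite{Ba}.

Section 7 returns to vector bundles and extends the theorem of Luk and Yau to higher cohomology.

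\begin{cor}\label{D}
Let $\Sigma$ be a projective complete intersection of dimension $r$ and codimension $c$ over an algebraically closed field, and let $1\leq u\leq v$ with $u+v\leq r$. Assume that $v-u\geq c$. If $\Sigma$ is smooth, and either $c\geq2$ or $r$ is odd, then $v-u\geq c-1$ is enough. For a vector bundle $\cE$ on $\Sigma$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\hh^j_*(\cE\otimes\cE^*)=0$ for $u\leq j\leq v$.
\item $\cE$ is quasi-isomorphic to a complex, concentrated in $u$ consecutive degrees, whose terms are finite direct sums of line bundles $\mathcal{O}_\Sigma(l)$.
\end{enumerate}
\end{cor}

Our results have two limits. They do not replace \cite[3.8]{ACS} for a Tor-rigid module over a general singular ring. Also, Theorem \ref{B} is specific to the maximal ideal; see Example \ref{ex4}.

\section{Notation and preliminary results}

Rings are commutative and Noetherian. Modules are finitely generated, apart from injective modules, local cohomology modules and Matlis duals $(-)^\vee$. We write $(-)^*=\Hom_R(-,R)$, and $\ell$ for length. A regular local ring is \emph{unramified} if it contains a field or its residue characteristic is not in the square of its maximal ideal. This property localizes. In positive dimension, the completion of such a ring is a power series ring over a complete discrete valuation ring.

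\begin{chunk}\label{cpx}\textbf{Complexes and depth.}
Let $(R,\fm,k)$ be local. Complexes are indexed cohomologically. The numbers $\inf W$ and $\sup W$, and the word \emph{bounded} for an object of the derived category, refer to cohomology. We write $W\in\D^{>j}$ if $\inf W>j$, and use $\D^{\geq j}$ and $\D^{\leq j}$ similarly. The canonical truncations are denoted by $\tau$, and $W(a,b]=\tau_{>a}\tau_{\leq b}W$, where $b=\infty$ is allowed.

Set $\depth W=\inf\{j\mid\hh^j_\fm(W)\neq0\}$. If $W\neq0$ is bounded, then
\begin{equation}\label{dep}
\inf W\leq\depth W\leq\max\{j+\dim\hh^j(W)\mid \hh^j(W)\neq 0\}.
\end{equation}
Equality holds on the left exactly when $\fm$ is associated to the lowest cohomology module. If $R$ is regular, the Auslander--Buchsbaum formula reads
\begin{equation}\label{AuBu}
\depth W=\dim R+\inf(k\lot_RW).
\end{equation}
\end{chunk}

\begin{chunk}\label{lc}\textbf{Local cohomology.}
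For a specialization-closed set $\mz$, the grade $\grade(\mz,L)$ is the least $j$ with $\hh^j_\mz(L)\neq0$. It equals $\inf\{\depth L_\fp\mid\fp\in\mz\}$ by \cite[2.16]{ACS}. The functors $\hh^j_\mz$ commute with flat base change, with $\mz$ replaced by its preimage.

If $\Tor^R_j(M,N)$ has finite length for all $j\geq1$, then truncating $M\lot_RN$ in degree zero gives
\begin{equation}\label{under}
\hh^j_\fm(M\lot_RN)\cong
\begin{cases}
\hh^j_\fm(M\otimes_RN)&\text{if }j\geq0,\\
\Tor^R_{-j}(M,N)&\text{if }j<0.
\end{cases}
\end{equation}
\end{chunk}

\begin{chunk}\label{dual}\textbf{Duality and Serre's condition.}
Let $R$ be Gorenstein and local of dimension $d$, and set $W^\dagger=\RHom_R(W,R)$. Local duality gives $\sup W^\dagger=d-\depth W$ for bounded $W$, and
\begin{equation}\label{LD}
\hh^j_\fm(M\lot_RN)\cong\Ext^{d-j}_R(M,N^\dagger)^\vee.
\end{equation}
For a module $N\neq0$ one has $\depth N^\dagger=d$ and $\dim\hh^b(N^\dagger)\leq d-b$. By \eqref{dep}, every nonzero truncation of $N^\dagger$ therefore has depth at most $d$.

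A module $M$ satisfies $(S_n)$ if $\depth M_\fp\geq\min\{n,\dim R_\fp\}$ for all primes $\fp$. Put $i=d-n$. By local duality at each prime, $(S_n)$ is equivalent to $\dim\Ext^a_R(M,R)\leq i-a$ for all $a\geq1$, where $\dim0=-\infty$. In the same way, $M$ satisfies $(S_n)$ on the punctured spectrum if and only if
\begin{equation}\label{S}
\dim\Ext^a_R(M,R)\leq\max\{0,i-a\}\quad\text{for all }a\geq1.
\end{equation}
Condition \eqref{S} passes to localizations with the \emph{same} integer $i$.
\end{chunk}

\begin{chunk}\label{inv}\textbf{The invariants $t_n$ and $h_n$.}
Keep $R$ as in \ref{dual}. Let $0\leq n\leq\dim N$ and $i=d-n$, and set
\[
U=\tau_{\leq i}M^\dagger,\qquad V=\tau_{\leq i}N^\dagger.
\]
If $F$ is the minimal free resolution of $M$, then $U=(F_0^*\to\cdots\to F_{i-1}^*\to M^\nn)$ in degrees $0,\dots,i$. The same description applies to $V$. In particular, $U\lot_RV$ is bounded if and only if $\Tor^R_j(M^\nn,N^\nn)=0$ for $j\gg0$.

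The free terms of $V$ do not contribute to $\hh^j_\fm(V)$ for $j<d$, and $\depth V\leq d$ because $V\neq0$. Together with local duality, this gives
\begin{equation}\label{th}
\depth V=i+t_n(N),\qquad\sup V=d-h_n(N).
\end{equation}
\end{chunk}

\begin{chunk}\label{tate}\textbf{Tate homology.}
Over a Gorenstein local ring, a complete resolution of a module $L$ is an acyclic complex $C$ of finite free modules that agrees with a free resolution of $L$ in high homological degrees. One sets $\tTor^R_j(L,L')=\hh^{-j}(C\otimes_RL')$. Over a complete intersection, these modules vanish for all $j$ if and only if $\Tor_j^R(L,L')=0$ for $j\gg0$; see \cite[4.9]{AB}.
\end{chunk}

\begin{chunk}\label{eta}\textbf{Dao's invariant.}
Let $\widehat R=Q/(f_1,\dots,f_c)$, where $Q$ is regular, the $f_j$ form a regular sequence, and $c\geq1$. If $\Tor^R_j(L,L')$ has finite length for $j\geq j_0$, then
\[
\eta_c^R(L,L')=\lim_{l\to\infty}l^{-c}\sum_{j=j_0}^l(-1)^j\ell(\Tor^R_j(L,L')).
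\]
By \cite[4.3(3)]{Da1}, this is a nonzero constant multiple of $\eta_1^{Q/(f_1)}(\widehat L,\widehat{L'})$. The latter is half of Hochster's invariant $\theta$, the eventual difference between the lengths of the even and the odd Tor modules \cite{Ho}.

Suppose that $R$ is the local ring at the vertex of the cone over a smooth projective complete intersection over an algebraically closed field. Then $\eta_c^R$ vanishes identically if $c=1$ and $\dim R$ is even \cite{MPSW1}, and also if $c\geq2$ \cite{MPSW2}.
\end{chunk}

\section{Local cohomology and Tate homology beyond the depth}

In this section $R$ is a Gorenstein local ring of dimension $d$. The first lemma is a version of the norm sequence for Tate cohomology; compare \cite{Bu}.

\begin{lem}\label{norm}
Let $U$ and $V$ be complexes concentrated in degrees $0,\dots,i$, whose terms in degrees less than $i$ are free. Then the $l$-th cohomology module of the cone of the natural map
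\[
U\lot_RV\longrightarrow\RHom_R(U^\dagger,V)
\]
is $\tTor^R_{2i-l-1}(U^i,V^i)$.
\end{lem}

\begin{proof}
Resolve $U$ and $U^\dagger$ by bounded above complexes $P$ and $P'$ of finite free modules. We may choose $P$ to agree in negative degrees with a free resolution of $U^i[-i]$. Biduality gives a quasi-isomorphism $P\to(P')^*$. Its cone is acyclic and equals $P[1]$ in low degrees, so it has the form $C[1-i]$ for a complete resolution $C$ of $U^i$.

The map in the statement is $P\otimes V\to(P')^*\otimes V=\Hom_R(P',V)$. Its cone is $C[1-i]\otimes V$. Since $C$ is acyclic, the free terms of $V$ can be discarded, and the cone is quasi-isomorphic to $(C\otimes V^i)[1-2i]$.
\end{proof}

\begin{lem}\label{comp}
Use the notation of \ref{inv}, and assume that $\hh^j_\fm(M)=0$ for $t_n(N)\leq j<n$. Then
\[
\Ext^l_R(M,N^\dagger)\cong\Ext^l_R(U^\dagger,V)\quad\text{for all }l\leq i.
\]
\end{lem}

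\begin{proof}
As $\RHom_R(M,\tau_{>i}N^\dagger)\in\D^{>i}$, we may replace $N^\dagger$ by $V$. Set $t=t_n(N)$ and $W=\tau_{>i}M^\dagger$. The triangle $W^\dagger\to M\to U^\dagger$ reduces the claim to $\RHom_R(W^\dagger,V)\in\D^{>i}$. This complex is isomorphic to $\RHom_R(V^\dagger,W)$. By hypothesis $\inf W>d-t$, and by \eqref{th} $\sup V^\dagger=n-t$. So its infimum is greater than $(d-t)-(n-t)=i$.
\end{proof}

\begin{thm}\label{T}
Let $M$ and $N$ be $R$-modules, let $0\leq n\leq\dim N$, and let $m\geq n$. Assume that $\hh^j_\fm(M)=0$ for $t_n(N)\leq j\leq m+d-h_n(N)$. Then
\[
\hh^j_\fm(M\lot_RN)\cong\tTor^R_{d-2n+j-1}(M^\nn,N^\nn)^\vee\quad\text{for }n\leq j\leq m.
\]
\end{thm}

\begin{proof}
The hypothesis gives $\sup U<h_n(N)-m$. Hence $\sup(U\lot_RV)<d-m$ by \eqref{th}. For $d-m\leq l\leq i$, Lemmas \ref{comp} and \ref{norm} now give $\Ext_R^l(M,N^\dagger)\cong\tTor^R_{2i-l-1}(M^\nn,N^\nn)$. Put $l=d-j$ and apply \eqref{LD}.
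\end{proof}

If $M$ and $N$ have depth at least $n$, the hypothesis of Theorem \ref{T} becomes $\depth M+\depth N>d+m$. This is the range treated in \cite[7.1]{ACS}.

\section{A filtration on derived tensor products}

This section contains the tools for the converse.

\begin{chunk}\label{filt}\textbf{The filtration.}
Let $A$ be a local ring, and let $X$ and $Y$ be complexes of $A$-modules with finitely many nonzero terms, all in nonnegative degrees. Let $P$ be the total complex of a Cartan--Eilenberg resolution of $X$ by finite free modules. It has a finite, degreewise split filtration by subcomplexes $P_a\simeq\tau_{\leq a}X$, with $P_a=0$ for $a<0$. If $A$ is regular, we take $P$ to have finitely many nonzero terms. Choose $G$ in the same way for $Y$, and put
\[
T_A=P\otimes_AG,\qquad T_A^{\leq q}=\sum_{a+b\leq q}P_a\otimes_AG_b,\qquad T_A^{>q}=T_A/T_A^{\leq q}.
\]
We add the arguments $(X,Y)$ when necessary. The complexes $T_A^{\leq q}$ and $T_A^{>q}$ have finite filtrations with factors
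\[
\big(\hh^a(X)\lot_A\hh^b(Y)\big)[-a-b],
\]
where $a+b\leq q$ and $a+b>q$, respectively. Therefore
\begin{equation}\label{top}
T_A^{\leq q}\in\D^{\leq q},\qquad\hh^q(T_A^{\leq q})=\bigoplus_{a+b=q}\hh^a(X)\otimes_A\hh^b(Y).
\end{equation}
In particular, $\hh^j(T_A)\to\hh^j(T_A^{>q})$ is surjective for $j\geq q$.

There is a description without choices. Let $\mathcal{R}X=\bigoplus_a(\tau_{\leq a}X)\xi^a$, a complex of graded $A[\xi]$-modules. Then $\bigoplus_aP_a\xi^a$ is a free resolution of $\mathcal{R}X$. So $T_A^{\leq q}$ is the component of degree $q$ in $\mathcal{R}X\lot_{A[\xi]}\mathcal{R}Y$, and its inclusion in $T_A$ is multiplication by a large power of $\xi$. The construction commutes with flat base change.
\end{chunk}

\begin{lem}\label{cor}
Let $A'=A/(f)$, where $f$ is a non-zerodivisor in the maximal ideal, and let $X$ and $Y$ be complexes of $A'$-modules. There are exact triangles
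\[
T_{A'}[1]\to T_A\to T_{A'}\qquad\text{and}\qquad T^{>q}_{A'}[1]\to T^{>q}_A\to T^{>q}_{A'}.
\]
\end{lem}

\begin{proof}
Take a surjective free resolution $E\to\mathcal{R}X$ over $A[\xi]$, with kernel $K$. Reduction modulo $f$ gives an exact sequence
\[
0\to\mathcal{R}X\to K/fK\to E/fE\to\mathcal{R}X\to0.
\]
The complex $K/fK$ is acyclic, because $K$ is acyclic and $f$ is regular on its terms. We obtain a triangle $\mathcal{R}X[1]\to E/fE\to\mathcal{R}X$ over $A'[\xi]$. Take its derived tensor product with $\mathcal{R}Y$, or with the cone of a large power of $\xi$ on $\mathcal{R}Y$, and pass to the appropriate graded component.
\end{proof}

\begin{chunk}\label{bal}\textbf{Balanced complexes.}
Call a complex $T$ \emph{balanced} if, for some $j_0$, the modules $\hh^j(T)$ with $j\leq j_0$ have finite length and the sums $\sum_{j=l}^{j_0}(-1)^j\ell(\hh^j(T))$ stay bounded as $l\to-\infty$. The lengths themselves are then bounded. Hence, if two terms of a triangle are balanced, so is the third. Bounded complexes are balanced.

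Suppose that $T[1]\to T'\to T$ is a triangle with $T'$ bounded, that $\hh^p(T)=0$, and that $\lambda_j=\ell(\hh^j(T))$ is finite for $j<p$. The exact sequence
\begin{equation}\label{les}
\cdots\to\hh^{j+1}(T)\to\hh^j(T')\to\hh^j(T)\to\hh^{j+2}(T)\to\hh^{j+1}(T')\to\cdots
\end{equation}
shows that $\lambda_j'=\ell(\hh^j(T'))$ is finite for $j<p$, and that $\lambda_l=\lambda_{l+2}$ for $l\ll0$. So $T$ is balanced if and only if $\lambda_l=\lambda_{l+1}$ for $l\ll0$. Counting lengths in the part of \eqref{les} that ends with $\hh^{p-2}(T)\to\hh^p(T)=0$, we get
\begin{equation}\label{count}
\sum_{j\leq p-2}(-1)^{p-j}\lambda'_j=\lambda_{p-1}+(-1)^{p-l}(\lambda_l-\lambda_{l+1})\quad\text{for }l\ll0.
\end{equation}

Let $S=Q/(f)$, where $Q$ is an unramified regular local ring and $f$ is a nonzero nonunit. Let $L$ and $L'$ be $S$-modules with $\ell(L\otimes L')<\infty$. Serre's vanishing theorem \cite[Ch.~V]{Se} says that $\sum_j(-1)^j\ell(\Tor^Q_j(L,L'))=0$ if $\dim L+\dim L'<\dim Q$. So \eqref{count} with $p=2$ gives Hochster's observation \cite{Ho}:
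\begin{equation}\label{hoch}
\dim L+\dim L'<\dim Q\quad\Longrightarrow\quad L\lot_SL'\text{ is balanced}.
\end{equation}
\end{chunk}

The next lemma goes back to Serre and Lichtenbaum; see \cite[Theorem 1]{Li}. We include a proof of the form we need, in which $\hh_0$ may have infinite length.

\begin{lem}\label{kos}
Let $z=z_1,\dots,z_r$ lie in the maximal ideal of a local ring $B$, and let $L$ be a $B$-module. Assume that the Koszul homology $\hh_j(z;L)$ has finite length for $j\geq1$. Then
\[
\chi_1(z;L)=\sum_{j\geq1}(-1)^{j-1}\ell(\hh_j(z;L))\geq0,
\]
with equality only if $\hh_j(z;L)=0$ for all $j\geq1$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $z'=z_1,\dots,z_{r-1}$ and $H_j=\hh_j(z';L)$. The exact sequences
\[
0\to H_j/z_rH_j\to\hh_j(z;L)\to(0:_{H_{j-1}}z_r)\to0
\]
show that $\dim H_j\leq1$ for $j\geq1$. With the associativity formula for multiplicities, they give
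\[
\chi_1(z;L)=\ell(0:_{H_0}z_r)+\sum_\fp\ell(B/(\fp,z_r))\,\chi_1(z';L_\fp).
\]
Here $\fp$ runs over the primes with $\dim B/\fp=1$ that contain $z'$ but not $z_r$. The inequality follows.

Suppose that equality holds. Then $z_r$ is regular on $L/z'L$, and $H_j$ has finite length for $j\geq1$. So the surjection from $(L/z'L)[\xi_1,\dots,\xi_{r-1}]$ onto the associated graded module of $L$ with respect to $(z')$ is an isomorphism on the punctured spectrum. Its kernel is zero, since $z_r$ is regular on the source. Thus $z'$ is quasi-regular, hence regular, on $L$, and so is $z$.
\end{proof}

\begin{lem}\label{rig}
Let $S=Q/(f)$ be as in \ref{bal}, let $X$ and $Y$ be complexes of $S$-modules as in \ref{filt}, and let $p$ be an integer. Assume:
\begin{enumerate}[\rm(i)]
\item $\hh^p(T_S)=0$.
\item $T_S^{>p}$ is balanced, and $\hh^j(T_S^{>p})$ has finite length for $j<p$.
\end{enumerate}
Then $T_S^{>p-1}\simeq T_S^{>p}\in\D^{>p}$.
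\end{lem}

\begin{proof}
We may assume that $Q=\Lambda[\![x_1,\dots,x_r]\!]$, where $\Lambda$ is a complete discrete valuation ring. Apply \ref{bal} to $T=T_S^{>p}$ and $T'=T_Q^{>p}$. By \eqref{top} we have $\hh^p(T)=0$, so $\hh^{p-1}(T')$ embeds in $\hh^{p-1}(T)$. Now \eqref{count} yields
\begin{equation}\label{neg}
\sum_{j\geq1}(-1)^{j-1}\lambda'_{p-j}=\lambda'_{p-1}-\lambda_{p-1}\leq0.
\end{equation}

Set $B=\Lambda[\![x,y]\!]$, with a second set of $r$ variables $y$. Let $\iota_1,\iota_2\colon Q\to B$ be the flat maps that send $x$ to $x$ and to $y$. For $Q$-modules $L_1$ and $L_2$ we have $\Tor_j^B(\iota_1^*L_1,\iota_2^*L_2)=0$ for $j\geq2$. Indeed, $\Omega L_1$ is flat over $\Lambda$, so $\iota_1^*\Omega L_1$ is flat over $\Lambda[\![y]\!]$ by the local criterion for flatness.

Take $P$ and $G$ over $Q$ as in \ref{filt}, and put
\[
C=(\iota_1^*P\otimes_B\iota_2^*G)\Big/\sum_{a+b\leq p}\iota_1^*P_a\otimes_B\iota_2^*G_b.
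\]
This is a complex of finite free $B$-modules. It is filtered by the complexes $(\iota_1^*\hh^a(X)\lot_B\iota_2^*\hh^b(Y))[-a-b]$ with $a+b>p$, so $C\in\D^{\geq p}$. Hence the terms of $C$ in degrees at most $p$ resolve $L=\coker(C^{p-1}\to C^p)$. For the regular sequence $z_j=x_j-y_j$ we have $C/zC=T'$, and so
\[
\hh^{p-j}(T')\cong\hh_j(z;L)\quad\text{for }j\geq1.
\]
By Lemma \ref{kos} and \eqref{neg}, these modules vanish and $\lambda_{p-1}=0$. By \eqref{les}, $\hh^j(T)$ embeds in $\hh^{j+2}(T)$ for $j<p$. Therefore $T\in\D^{>p}$.

Finally, $\hh^p(T_S^{\leq p})$ lies between $\hh^{p-1}(T)=0$ and $\hh^p(T_S)=0$, so it vanishes. By \eqref{top} and Nakayama's lemma, one of $\hh^a(X)$ and $\hh^b(Y)$ is zero whenever $a+b=p$. Thus $T_S^{>p-1}\simeq T_S^{>p}$.
\end{proof}

\begin{chunk}\label{bars}\textbf{Bars.}
Let $Q$ be a regular local ring with residue field $k$, and let $P$ and $G$ be filtered resolutions of complexes $W$ and $Y$ as in \ref{filt}. A finite-dimensional filtered complex of vector spaces is a direct sum of filtered complexes with a basis of the form $\{x\}$ or $\{x,\partial x\}$. This is the normal form of \cite{Ba}; it amounts to the graded Smith normal form over $k[\xi]$. Fix such a decomposition of $k\otimes_QP$.

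To each summand we attach a triple $(a',a,\delta)$. Here $a$ and $a'$ are the filtration levels of $x$ and $\partial x$, with $a'=-\infty$ if $\partial x=0$, and $\delta=\deg x+\dim Q$. The triples with $a'<a$ are the \emph{bars} of $W$.

For a bar, $x$ gives a nonzero class in the cohomology of $k\lot_Q\hh^a(W)[-a]$. Hence $\hh^a(W)\neq0$ and $a\leq\delta$. In the same way, $\hh^{a'}(W)\neq0$ if $a'$ is finite. Applying \eqref{AuBu} to $P/P_{\alpha-1}$ and to $P$, we find
\begin{equation}\label{bar1}
\depth\tau_{\geq\alpha}W=\min\{\delta\mid a'<\alpha\leq a\},\qquad\depth W=\min\{\delta\mid a'=-\infty\}.
\end{equation}

The complex $k\otimes_QT_Q^{>q}(W,Y)$ splits along the chosen decomposition. The summand belonging to $x$ is the fibre of the surjection $k\otimes G/G_{q-a}\to k\otimes G/G_{q-a'}$, shifted by the degree of $x$. It is thus quasi-isomorphic to $(k\lot_QY(q-a,q-a'])[-\deg x]$. By \eqref{AuBu},
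\begin{equation}\label{bar2}
\depth T_Q^{>q}(W,Y)=\min\big\{\depth Y(q-a,q-a']+\delta\big\}-\dim Q.
\end{equation}
All of these minima are taken over bars of $W$.
\end{chunk}

\section{The vanishing of consecutive local cohomology modules}

We now prove the main theorem. The following setting allows us to treat Theorem \ref{C} at the same time.

\begin{chunk}\label{setup}\textbf{Setup.}
Let $R=Q/(f_1,\dots,f_e)$, where $Q$ is an unramified regular local ring, $e\geq1$, and $f_1,\dots,f_e$ is a regular sequence. Put $d=\dim R$, $Q_r=Q/(f_1,\dots,f_r)$ and $S=Q_1$. We view $\Spec R$ as a subset of $\Spec Q$. Let $M$ and $N$ be $R$-modules such that:
\begin{enumerate}[\rm(i)]
\item $\pd_{S_\fp}M_\fp<\infty$ for every prime $\fp\neq\fm$ of $R$.
\item $M^\dagger\lot_S\Ext^b_R(N,R)$ is balanced for every $b$.
\end{enumerate}
Both conditions hold if $\pd_SM<\infty$, because $M^\dagger\simeq\RHom_S(M,S)[e-1]$. In particular, the setup is preserved by localization.
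\end{chunk}

\begin{lem}\label{red}
It suffices to prove Theorems \ref{A} and \ref{B} in Setup \ref{setup}, with the condition $m\geq n+c$ replaced by $m\geq n+e-1$. Theorem \ref{C} then follows as well.
\end{lem}

\begin{proof}
The last assertion of Theorem \ref{A} follows from the other two, by \ref{lc} and the depth formula $\depth M_\fp+\depth N_\fp=\dim R_\fp+\depth(M\otimes_RN)_\fp$ for Tor-independent modules \cite[2.5]{HW1}. By \ref{lc} and \ref{dual}, the remaining hypotheses and conclusions of Theorems \ref{A} and \ref{B} are unaffected by a flat local extension $R\to R'$ in which $\fm R'$ is the maximal ideal.

In general, $\widehat R$ is the quotient of a complete regular local ring $S$ by a regular sequence of length $c$. By Cohen's structure theorem, $S=Q/(f_1)$ with $Q$ unramified and $f_1\neq0$. Since $\pd_S\widehat M<\infty$, this gives the setup with $e=c+1$.

In Theorem \ref{C} we take $e=c$. In case (i), extend $Q$ so that its residue field is algebraically closed. The support variety of $M$ has dimension $\cx_RM<c$. Take a nonzero point of $k^c$ outside it. By \cite[2.4 and 2.5]{AB}, $M$ has finite projective dimension over the hypersurface defined by the corresponding linear combination of the $f_j$. We choose this combination as $f_1$.

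In case (ii), $\Omega^dM$ is locally free on the punctured spectrum, and remains so after completion. This gives \ref{setup}(i). By \ref{eta}, the complex $\widehat L\lot_S\widehat{L'}$ is balanced for all $R$-modules $L$ and $L'$. Applying this to the cohomology modules of $M^\dagger$ and $N^\dagger$ gives \ref{setup}(ii).
\end{proof}

For the next two results, assume Setup \ref{setup}. Fix $i\geq0$, and assume that $\Supp M=\Spec R$ and that \eqref{S} holds. Choose a free resolution $F$ of $M$ and an integer $s>i+d$, and set
\[
q=i-e,\qquad X=(F_0^*\to\cdots\to F_s^*),\qquad Y=N^\dagger.
\]
Thus $X$ is perfect over $R$, $\tau_{<s}X\simeq M^\dagger$, and $\hh^j(T_R)=\Ext_R^j(M,N^\dagger)$ for $j\leq i$. All of these data localize, with the same $i$, $q$ and $s$. Since $M^*\neq0$, the number $\sigma=\sup\tau_{\leq i}M^\dagger$ is nonnegative.

\begin{lem}\label{num}
If $T_Q^{>q}(X,Y)\in\D^{>q}$, then:
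\begin{enumerate}[\rm(a)]
\item $\hh^b(Y)=0$ for $q-\sigma<b\leq i$.
\item If $\alpha>i$ and $\Ext_R^\alpha(M,R)\neq0$, then $\depth\tau_{\leq i}Y>i+d-\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $N\neq0$. Put $w=\max\{i,d-1\}$ and $W=\tau_{\leq w}X$. If $i\geq d$ then $W\simeq M^\dagger$, and otherwise $W\simeq(M/\hh^0_\fm(M))^\dagger$. In both cases $W$ is the dual of a nonzero module, so $\depth W=d$.

The cone of $T_Q^{>q}(W,Y)\to T_Q^{>q}(X,Y)$ is $\tau_{>w}X\lot_QY$. The cohomology of $\tau_{>w}X$ consists of $\hh^s(X)$ and, if $i<d$, of the finite length module $\Ext_R^d(M,R)$. The first contributes to the cone only in degrees at least $s-(d+e)>q$. The second contributes only in degrees at least $d-e>q$, since $\inf(k\lot_QY)=-e$ by \eqref{AuBu}. Hence $T_Q^{>q}(W,Y)\in\D^{>q}$. As $q+\dim Q=i+d$, formula \eqref{bar2} gives
\begin{equation}\label{key}
\depth Y(q-a,q-a']>i+d-\delta\quad\text{for every bar }(a',a,\delta)\text{ of }W.
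\end{equation}

\emph{Step 1: $\hh^b(Y)=0$ for $q-\sigma<b\leq q$.}
Let $1\leq\alpha\leq\sigma$. The nonzero complex $W(\alpha-1,i]$ has depth at most $i$, by \eqref{dep} and \eqref{S}. Since $\depth\tau_{>i}W>i$, it follows that $\depth\tau_{\geq\alpha}W\leq i$. By \eqref{bar1} there is a bar with $a'<\alpha\leq a$ and $\delta\leq i$. By \eqref{key}, $Y(q-a,q-a']$ has depth greater than $d$, so it is zero by \ref{dual}. In particular, $\hh^{q-\alpha+1}(Y)=0$.

\emph{Step 2: if $\tau_{>i}W\neq0$ and $\alpha=\inf\tau_{>i}W$, then $\depth\tau_{\leq q}Y>i+d-\alpha$.}
Here $i<\alpha<d$, and $\hh^\alpha(W)$ has finite length by \eqref{S}. So $\depth\tau_{\geq\alpha}W=\alpha$, and there is a bar with $a'<\alpha\leq a\leq\delta=\alpha$. Its level $a'$ is finite because $\depth W=d>\alpha$. Thus $0\leq a'\leq\sigma$. Since $q-\alpha<0$, Step 1 gives $Y(q-\alpha,q-a']\simeq\tau_{\leq q}Y$. Now apply \eqref{key}.

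\emph{Step 3: $\depth\tau_{>q}Y>i$.}
If $\tau_{>i}W\neq0$, then $\depth Y=d>i$, and $\depth\tau_{\leq q}Y>i+1$ by Step 2. The claim follows from the truncation triangle. If $\tau_{>i}W=0$, take a bar $(-\infty,a,d)$, which exists by \eqref{bar1}. Then $0\leq a\leq\sigma$, so $\tau_{>q-a}Y\simeq\tau_{>q}Y$ by Step 1. Again \eqref{key} gives the claim.

Step 3 holds over every localization of $R$. If $\tau_{>q}Y\neq0$, apply it at an associated prime of the lowest cohomology module of this complex. We get $\inf\tau_{>q}Y>i$. Together with Step 1, this proves (a).

In particular $\tau_{\leq q}Y\simeq\tau_{\leq i}Y$, so Step 2 proves (b) for $\alpha<d$. If $\alpha=d>i$, then (b) holds because both $Y$ and $\tau_{>i}Y$ have depth greater than $i$.
\end{proof}

The next proposition supplies the hypothesis of Lemma \ref{num}.

\begin{prop}\label{core}
If $\Ext^j_R(M,N^\dagger)=0$ for $q<j\leq i$, then
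\[
T_S^{>q+1}\in\D^{>q+1},\qquad T_Q^{>q}\in\D^{>q},\qquad T_R^{>q}\in\D^{>i}.
\]
\end{prop}

\begin{proof}
We use induction on $d$. Set $p=q+1$. Lemma \ref{cor} and descending induction on $r$ give
\begin{equation}\label{down}
\hh^j(T_{Q_r})=0\quad\text{for }1\leq r\leq e\text{ and }q<j\leq q+r.
\end{equation}
In particular, $\hh^p(T_S)=0$. By the induction hypothesis, the proposition holds at every nonmaximal prime of $R$. So $\hh^j(T_S^{>p})$ has finite length for $j<p$.

\emph{Claim: $T_S^{>p}$ is balanced.}
The complex $T_S$ is bounded, as $X$ is perfect over $S$. So it suffices to treat $T_S^{\leq p}$. This is a subcomplex of $P_{s-1}\otimes_SG_p\simeq M^\dagger\lot_S\tau_{\leq p}Y$, which is balanced by \ref{setup}(ii). The quotient is filtered by shifts of the complexes
\[
\hh^a(M^\dagger)\lot_S\hh^b(Y),\qquad b\leq p<a+b.
\]
We check that \eqref{hoch} applies to each of them. Note that $a\geq1$ and $b\leq i$. If $a>i$, the first factor has finite length. If $a\leq i$, then Lemma \ref{num}(a) at the nonmaximal primes shows that the two supports meet at most in $\fm$. Moreover, by \eqref{S} and \ref{dual}, the sum of the dimensions is at most
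\[
\max\{0,i-a\}+d-b\leq\max\{d,\ i+d-p-1\}<d+e=\dim Q.
\]
This proves the claim.

Lemma \ref{rig} now gives $T_S^{>q}\simeq T_S^{>p}\in\D^{>q+1}$. Then $T_Q^{>q}\in\D^{>q}$ by Lemma \ref{cor}.

We finish by showing that $T_{Q_r}^{>q}\in\D^{>q+r}$ for $1\leq r\leq e$. Let $r\geq2$, and assume this for $r-1$. By Lemma \ref{cor}, $\hh^j(T_{Q_r}^{>q})$ embeds in $\hh^{j+2}(T_{Q_r}^{>q})$ for $j<q+r$. By \eqref{down} and \eqref{top}, it vanishes for $j=q+r-1$ and $j=q+r$. So it vanishes for all $j\leq q+r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, including the cases in Theorem \ref{C}]
The last sentence of the theorem follows from \eqref{under}. Conditions (a) and (b) are sufficient by Theorem \ref{T} and \ref{tate}.

For the converse, we work in Setup \ref{setup} with $m\geq n+e-1$; see Lemma \ref{red}. Put $i=d-n$, and let $U$ and $V$ be as in \ref{inv}. By \eqref{LD},
\begin{equation}\label{van}
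\Ext^l_R(M,N^\dagger)=0\quad\text{for }d-m\leq l\leq i.
\end{equation}
So Proposition \ref{core} and Lemma \ref{num} apply.

Lemma \ref{num}(a) gives $\sup U+\sup V\leq q$. Hence the inclusion $T_R^{\leq q}\subseteq P_i\otimes_RG_i$ is a quasi-isomorphism, that is, $T_R^{\leq q}\simeq U\lot_RV$. The complexes $T_R$ and $T_R^{>q}$ are bounded, so $U\lot_RV$ is bounded. This is (b).

Suppose that $j<n$ and $\hh^j_\fm(M)\neq0$. Lemma \ref{num}(b) with $\alpha=d-j$, combined with \eqref{th}, gives $j<t_n(N)$. This proves (a) in degrees less than $n$.

We may now apply Lemmas \ref{comp} and \ref{norm}. In view of (b) and \ref{tate}, they give
\[
\Ext^l_R(M,N^\dagger)\cong\hh^l(U\lot_RV)\quad\text{for }l\leq i.
\]
By Nakayama's lemma, the right side is nonzero for $l=\sup U+\sup V$, and this number is at most $i$. So \eqref{van} forces
\begin{equation}\label{sups}
\sup U+\sup V<d-m.
\end{equation}
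By \eqref{th}, this says that $\sup U<h_n(N)-m$. By local duality, that is (a) in degrees at least $n$.
\end{proof}

\begin{rmk}
The same argument gives a less explicit criterion with no hypothesis on $M$. Take $S$ regular and $e=c+1$, as in Lemma \ref{red}. The Claim in Proposition \ref{core} is then trivial, and it was the only step of that proof that used the assumptions on $M$. So, for arbitrary $M$ and $N$ and for $0\leq n\leq d$, the modules $\hh^j_\fm(M\lot_RN)$ vanish for $n\leq j\leq n+c$ if and only if $T_R^{>q}\in\D^{>i}$; the ``if'' part is \eqref{top}.

By Lemma \ref{cor}, this happens exactly when $T_R^{\leq q}$ is bounded and $T_Q^{>q}\in\D^{>q}$. By \eqref{dep} and \eqref{bar2}, the last condition means that \eqref{key} holds over each $R_\fp$ for the bars of $X_\fp$.
\end{rmk}

\section{Applications of the main theorem}

We first deduce the result for arbitrary supports.

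\begin{proof}[Proof of Theorem \ref{A}, including the cases in Theorem \ref{C}]
By Lemma \ref{red}, we may work in Setup \ref{setup} with $m\geq n+e-1$. We may assume that $N\neq0$ and $\mz\neq\emptyset$, so that $\fm\in\mz$. All hypotheses localize. By induction on $d$, the conclusions hold at every nonmaximal prime.

Consequently $\Tor_j^R(M,N)$ has finite length for $j\geq1$, and $\depth(M\otimes_RN)_\fp>m$ for $\fp\in\mz\setminus\{\fm\}$. So $\Gamma_\mz$ and $\Gamma_\fm$ agree on the terms of degree at most $m$ in the minimal injective resolution of $M\otimes_RN$. With \eqref{under}, we obtain
\[
\hh^j_\mz(M\otimes_RN)\cong\hh^j_\fm(M\lot_RN)\quad\text{for }0\leq j\leq m.
\]

Since $n\leq\depth N\leq\dim N$, Theorem \ref{B} applies. Both $M$ and $N$ have depth at least $n$, so $U\simeq M^\dagger$ and $V\simeq N^\dagger$. By Theorem \ref{B}(b), \ref{tate} and Lemma \ref{norm}, we have $\RHom_R(M,N^\dagger)\simeq U\lot_RV$. Now \eqref{sups} and \eqref{LD} show that $\hh^j_\fm(M\lot_RN)=0$ for all integers $j\leq m$. The nonnegative degrees give the vanishing of local cohomology. The negative degrees give Tor-independence, by \eqref{under}.
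\end{proof}

For vector bundles on the punctured spectrum, the criterion becomes symmetric.

\begin{cor}\label{vb}
Let $R$ be a local complete intersection of dimension $d$ and codimension $c$. Let $M$ and $N$ have full support and be locally free on the punctured spectrum. Let $0\leq n\leq d$ and $m\geq n+c$; in the cases of Theorem \ref{C}, $m\geq n+c-1$ is enough. Set
\[
a_-=\sup\{j<n\mid\hh^j_\fm(M)\neq0\},\qquad a_+=\min\{j\geq n\mid\hh^j_\fm(M)\neq0\},
\]
and define $b_-$ and $b_+$ in the same way from $N$. Then $\hh^j_\fm(M\otimes_RN)=0$ for $n\leq j\leq m$ if and only if
\[
a_-+b_-\leq n,\qquad a_++b_+>d+m,\qquad\text{and}\qquad\Tor^R_j(M^\nn,N^\nn)=0\ \text{ for }j\gg0.
\]
\end{cor}

\begin{proof}
The complex $\tau_{>i}N^\dagger$ has cohomology of finite length, so its depth is $d-b_-$. Hence $\depth V=\min\{d,d-b_-+1\}$, and $t_n(N)=\min\{n,n-b_-+1\}$ by \eqref{th}. Also $h_n(N)=b_+$. Now apply Theorem \ref{B}.
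\end{proof}

We turn to the sharpness of the hypotheses. In the examples, $k$ is a field, and $\mz=\{\fm\}$ except in the last one. The first example shows that $c+1$ vanishing modules are needed in general. For $r=1$ it is the example of Avramov and Jorgensen \cite[4.1]{Jo}.

\begin{eg}
Fix $c\geq1$ and $n\geq0$, and choose $r\geq1$ with $d=c(2r-1)\geq n+c$. Let
\[
R=k[\![x_{jl},y_{jl}\mid1\leq j\leq c,\ 1\leq l\leq r]\!]\Big/\Big(\sum_lx_{jl}y_{jl}\ \Big|\ 1\leq j\leq c\Big).
\]
The quotients $L=R/(x)$ and $L'=R/(y)$ are regular of dimension $cr$, and $L\otimes_RL'=k$. We have $L^\dagger\simeq L[cr-d]$, and $\Ext^j_R(L,L')=0$ for $j<cr$. So $\RHom_R(L^\dagger,L')\in\D^{\geq c}$. Lemma \ref{norm} with $i=0$ shows that $\tTor^R_j(L,L')=0$ for $-c\leq j\leq-1$, while $\tTor^R_0(L,L')\cong k$. All of these Tate modules have finite length.

Let $N=\Omega^{d-cr}L'$. Let $M$ be the direct sum of $R$ and a cokernel in the complete resolution of $L$, chosen so that $\tTor^R_j(M,N)\cong\tTor^R_{j+n-1}(L,L')$ for all $j$. Both modules are maximal Cohen--Macaulay, and hypotheses (i) and (ii) of Theorem \ref{A} hold. For maximal Cohen--Macaulay modules with Tate homology of finite length, \cite[3.1]{ACS2} gives $\hh^j_\fm(M\otimes_RN)\cong\tTor^R_{-j}(M,N)$ for $0\leq j<d$. So $\hh^j_\fm(M\otimes_RN)=0$ for $n\leq j\leq n+c-1$. But $M$ and $N$ are not Tor-independent, by \ref{tate}.
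\end{eg}

\begin{eg}
Let $n\geq1$ and $R=k[\![x_1,\dots,x_{n+1},y]\!]$. Put $M=R\oplus\Omega^{n-1}(R/(x))$ and $N=R/(y)$. These modules are Tor-independent and have depths $n$ and $n+1$. Also, $M$ has full support and satisfies $(S_{n-1})$. Over $\overline R=R/(y)$ we have $M\otimes_RN=\overline R\oplus\Omega^{n-1}_{\overline R}k$. Therefore
\[
\hh^n_\fm(M\otimes_RN)=0\neq\hh^{n-1}_\fm(M\otimes_RN).
\]
So $(S_n)$ cannot be weakened to $(S_{n-1})$ in Theorem \ref{A} or Theorem \ref{B}, even if $\depth M\geq n$.

Here the non-free loci satisfy $\NF(M)\cap\NF(N)=\{\fm\}$. Thus the hypothesis $\NF(M)\cap\NF(N)\subseteq\mz$ in \cite[1.1]{ACS} is not sufficient. That statement holds with $\NF(M)\subseteq\mz$, by \cite[3.8]{ACS}.
\end{eg}

\begin{eg}
Let $R=k[\![x,y]\!]/(xy)$, $M=R/(x)$, $N=R/(y)$ and $n=1$. Then $M\otimes_RN=k$, so the conclusion of Theorem \ref{A} fails. Every hypothesis holds except that $M$ does not have full support.
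\end{eg}

\begin{eg}\label{ex4}
Let $R$ be the localization of $k[x_1,\dots,x_5,y_1,\dots,y_5]$ at the origin, and let $\mz=V(x)\cup V(y)$. The modules $M=\Omega^3(R/(x))$ and $N=\Omega^3(R/(y))$ are locally free outside $\mz$. Each comes from a bundle on $\mathbb{A}^5\setminus\{0\}$ with cohomology exactly in degrees $0$, $2$ and $4$. The K\"unneth formula on $(\mathbb{A}^5\setminus\{0\})^2$ gives
\[
\hh^3_\mz(M)\neq0,\qquad\hh^3_\mz(N)\neq0,\qquad\hh^4_\mz(M\otimes_RN)=0.
\]
So the condition $a_-+b_-\leq n$ of Corollary \ref{vb} is not necessary for general supports.
\end{eg}

\section{Monads for vector bundles}

It remains to prove Corollary \ref{D}. For $u=1$ it is a splitting criterion, which includes the theorem of Luk and Yau and that of Dao on hypersurfaces of odd dimension \cite[1.5]{Da2}. In large codimension a stronger splitting criterion is known: \v{C}esnavi\v{c}ius \cite[1.2]{Ce} needs only $\hh^1_*$ and $\hh^2_*$ on smooth complete intersections of dimension at least three. Our interest is in the case $u\geq2$. For bounds of a different kind on the cohomology of tensor products on projective space, see Eisenbud and Schreyer \cite{ES}.

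\begin{proof}[Proof of Corollary \ref{D}]
Assume (ii). Then $\cE\otimes\cE^*$ is represented by a complex of sums of line bundles $\mathcal{O}_\Sigma(l)$ in degrees $-(u-1),\dots,u-1$. These bundles have cohomology only in degrees $0$ and $r$. So $\hh^j_*(\cE\otimes\cE^*)=0$ for $u\leq j\leq r-u$, which gives (i).

Assume (i), with $\cE\neq0$. Over the homogeneous coordinate ring, put $M=\hh^0_*(\cE)$ and $N=M^*$. The complexes below are graded, and we apply our local results at the irrelevant ideal. Set
\[
d=r+1,\qquad n=u+1,\qquad m=v+1,\qquad i=r-u\geq u,\qquad t=t_n(N).
\]
We have $t\geq2$, because $N^\nn$ is a dual. Condition (i) says that $\hh^j_\fm(M\otimes N)=0$ for $n\leq j\leq m$. By Theorems \ref{B} and \ref{C} and by \ref{eta}, conditions (a) and (b) of Theorem \ref{B} hold, and so does \eqref{sups}. Write $\sigma=\sup U$.

\emph{Claim: $V\simeq U^\dagger$.}
By (a), the complex $(\tau_{>i}M^\dagger)^\dagger$ has cohomology of finite length in degrees at most $t-1$. The triangle $(\tau_{>i}M^\dagger)^\dagger\to M\to U^\dagger$ therefore gives
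\begin{equation}\label{amp}\tag{7.1}
\sup U^\dagger\leq t-2\leq u-1<i.
\end{equation}
Let $K=\tau_{\geq1}U$, which has cohomology of finite length. Dualizing the triangle $N\to U\to K$, we get a triangle
\[
U^\dagger\to N^\dagger\to K^\dagger[1].
\]
So it suffices to show that $K^\dagger[1]\in\D^{>i}$. If $K\neq0$, then $\inf K^\dagger[1]=r-\sigma\geq u$. By \eqref{amp}, it follows that $\hh^{r-\sigma}(N^\dagger)\neq0$. If we had $r-\sigma\leq i$, then $\sigma+\sup V\geq r>d-m$, contrary to \eqref{sups}. This proves the claim.

By (b), \ref{tate} and Lemma \ref{norm}, the natural map $V^\dagger\lot V\to\RHom(V,V)$ is an isomorphism. Hence the identity of $V$ factors through a perfect complex, and $V$ is perfect. Its minimal graded free resolution lies in degrees from $-\sup V^\dagger=-\sigma$ to $\sup V$.

By \eqref{th} we have $i+t=\depth V=d-\sigma$, so $t=n-\sigma$. Then \eqref{amp} gives $\sup V\leq u-1-\sigma$. The resolution thus occupies at most $u$ consecutive degrees. Its sheafification is quasi-isomorphic to $\cE$, because $\hh^0(V)=M^{**}$ and the other cohomology modules of $V$ have finite length.
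\end{proof}

\end{document}
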